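# The Poisson boundary of the relativistic diffusion in Gödel's universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchi found three asymptotic variables of the relativistic diffusion in Gödel's universe and conjectured that they generate its tail and invariant σ-fields. We show that this is false, and we determine both σ-fields. There is a fourth, circle-valued variable. From every starting point, the four variables generate both σ-fields, and their joint law is equivalent to Lebesgue measure. This gives a Poisson representation of all bounded harmonic functions. The boundary is a space of surfaces ruled by light rays, and the path approaches one of these surfaces exponentially fast. The results hold in all hyperbolic Gödel-type universes with closed timelike curves.

## 1. Introduction

### 1.1 Setting

Let $\mathbb H^2=\{w=u+iv: v>0\}$. For $\mu>1$, give $M=\mathbb R\times\mathbb H^2\times\mathbb R$, with coordinates $(t,w,z)$, the metric
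$$\mu^2\Big(dt+\frac{du}{v}\Big)^2-\frac{|dw|^2}{v^2}-dz^2. \tag{1}$$
Up to scale, these are the non-causal hyperbolic Gödel-type universes of Rebouças and Tiomno [RT].

**Gödel's universe is the case $\mu=\sqrt2$.** Indeed, the substitution $t=\omega\mathsf t$, $u=\omega\mathsf y$, $v=e^{-\sqrt2\omega\mathsf x}$, $z=\sqrt2\omega\mathsf z$ then turns (1) into $2\omega^2$ times
$$d\mathsf t^2-d\mathsf x^2+\tfrac12e^{2\sqrt2\omega\mathsf x}d\mathsf y^2+2e^{\sqrt2\omega\mathsf x}d\mathsf t\,d\mathsf y-d\mathsf z^2 .$$
The constant factor only rescales proper time and the parameter $\sigma$ below.

We describe a tangent vector by its components
$$a=\mu(\dot t+\dot u/v),\qquad p=\dot w/(iv)\in\mathbb C,\qquad c=\dot z .$$
The phase space is the seven-dimensional manifold
$$\mathcal E=\{a^2-|p|^2-c^2=1,\ a>0\}\subset TM.$$
The case $a<0$ is equivalent, by the isometry $(t,u)\mapsto(-t,-u)$.

The *relativistic diffusion* of Franchi and Le Jan [FLJ] is the process $\mathbf e_s=(\xi_s,\dot\xi_s)$ on $\mathcal E$ with generator
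$$\mathcal L=\mathcal L_0+\tfrac{\sigma^2}{2}\Delta,\qquad\sigma>0 .$$
Here $\mathcal L_0$ is the geodesic vector field, and $\Delta$ is the hyperbolic Laplacian of the fibres. We write $\mathbb P_{\mathbf e}$ for its law from $\mathbf e$, and $P_s$ for its semigroup.

The *tail σ-field* is $\bigcap_T\sigma(\mathbf e_s,\ s\ge T)$. The *invariant σ-field* consists of the events invariant under all time shifts. A bounded Borel function $H$ is *harmonic* if $P_sH=H$ for all $s$. By hypoellipticity, these are the bounded smooth solutions of $\mathcal LH=0$.

### 1.2 Previous results

In Gödel's universe, Franchi [F] proved that the diffusion is irreducible and that three limits exist almost surely. In our coordinates they are
$$\ell=\lim\frac{c_s}{a_s},\qquad \varrho=\lim\frac{\sqrt2(\mu a_s+\operatorname{Im}p_s)}{a_sv_s},\qquad \omega Y=\lim\Big(u_s-\frac{v_s\operatorname{Re}p_s}{\mu a_s+\operatorname{Im}p_s}\Big).$$
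He showed that $(\ell,\varrho,Y)$ has full support, and that the path approaches a three-dimensional cylinder determined by this triple. He ruled out one candidate for a fourth variable. He then conjectured [F, §3.6 of the arXiv version] that $(\ell,\varrho,Y)$ generates both the tail and the invariant σ-field.

The Poisson boundary was determined in Minkowski space by Bailleul [B]; see also [BR, AT1]. It was determined in de Sitter, anti-de Sitter and expanding Robertson–Walker space-times by Angst [A] and Angst–Tardif [AT2]. The last paper lists Gödel's universe among the cases where only almost sure asymptotics had been obtained. To my knowledge, Franchi's conjecture has remained open.

### 1.3 New results

For a nonzero future causal vector, put
$$\Omega=\sqrt{\mu^2a^2-|p|^2},\qquad C=u+v\,\frac{i\Omega-\operatorname{Re}p}{\mu a+\operatorname{Im}p}\in\mathbb H^2,\qquad \delta=2\arctan\frac{\operatorname{Re}p}{\mu a+\Omega+\operatorname{Im}p}.$$
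For $|\ell|<1$, put $\Lambda=\sqrt{\mu^2-1+\ell^2}$, so that $0<\Lambda<\mu$. Let
$$\mathcal B=(-1,1)\times\mathbb H^2\times(\mathbb R/2\pi\mathbb Z).$$
Distances in $M$ refer to the Riemannian metric obtained by making all signs in (1) positive.

**Theorem 1.** *Let $\mu>1$ and $\sigma>0$. The following hold for every starting point $\mathbf e\in\mathcal E$.*

**(a)** *Almost surely, the limits $\ell=\lim c_s/a_s\in(-1,1)$, $C_\infty=\lim C_s\in\mathbb H^2$ and*
$$\Theta=\lim_{s\to\infty}\Big(\frac{\mu t_s-\ell z_s+\Lambda\delta_s}{\mu-\Lambda}-\arg p_s\Big)\in\mathbb R/2\pi\mathbb Z \tag{2}$$
*exist. Put $B=(\ell,C_\infty,\Theta)$.*

**(b)** *The law of $B$ is equivalent to Lebesgue measure on $\mathcal B$.*

**(c)** *The tail σ-field, the invariant σ-field and $\sigma(B)$ coincide up to $\mathbb P_{\mathbf e}$-null sets.*

**(d)** *The map $\psi\mapsto\mathbb E_{\,\cdot\,}[\psi(B)]$ is an isometry of $L^\infty(\mathcal B)$ onto the space of bounded harmonic functions.*

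**(e)** *Along a future null geodesic with $\ell=c/a\in(-1,1)$, the three expressions in (a) are constant. They define a point $b\in\mathcal B$. For each $b\in\mathcal B$, the corresponding unparametrised geodesics form one orbit of the translations*
$$(t,z)\mapsto(t+\ell\varepsilon,\ z+\mu\varepsilon),\qquad\varepsilon\in\mathbb R.$$
*Let $\Sigma_b$ be the surface they sweep out. Then almost surely*
$$\operatorname{dist}(\xi_s,\Sigma_B)=O(e^{-\kappa s})\qquad\text{for every }\kappa<\sigma^2 .$$

For $\mu=\sqrt2$, the definitions give $C_\infty=\omega Y+i\sqrt{2(1+\ell^2)}/\varrho$. So $(\ell,C_\infty)$ carries the same information as Franchi's triple.

**Corollary 2.** *Franchi's conjecture is false for both σ-fields, from every starting point. The conditional law of $\Theta$ given $(\ell,\varrho,Y)$ is almost surely equivalent to the uniform law. The bounded harmonic functions represented by $(\ell,\varrho,Y)$ are exactly those that do not depend on $t$.*

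We write the diffusion as the development of a hyperbolic Brownian motion in a Lie group. Theorem 4 describes the tail of a general class of such developments, by reduction to a Liouville property in flat space (Lemma 3).

Lemma 3 is a form of the Minkowski result of [B, AT1]; we give a direct proof of the space-time version that we need. The idea of translating a path by the inverse of a group-valued limit comes from the dévissage method [AT1]. The theorems of [AT1] do not apply directly, because our group component converges only modulo a random non-compact subgroup.

## 2. A Liouville lemma

Let $\mathbb H^3=\{U\in\mathbb R^{1,3}:\langle U,U\rangle=1,\ U^0>0\}$. Let $U_s$ be Brownian motion on $\mathbb H^3$, with generator $\frac{\sigma^2}2\Delta$ and law $\mathbb P_{U_0}$. We use three classical facts.

- Almost surely, $U_s/U^0_s\to n=(1,\zeta)$ for some $\zeta\in S^2$.
- The law of $\zeta$ has density $\frac1{4\pi}\langle U_0,n\rangle^{-2}$.
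- The conditional law $\mathbb P^\zeta_{U_0}$ given $\zeta$ is the Doob transform by $\langle\cdot,n\rangle^{-2}$.

Fix $\zeta$ and put $\bar n=(1,-\zeta)$. Upper half-space coordinates $X\in\zeta^\perp\cong\mathbb R^2$ and $V>0$ are defined by
$$U=\lambda n+(0,X/V)+\frac{\bar n}{2V},\qquad \lambda=\frac{|X|^2+V^2}{2V}. \tag{3}$$
Then $\langle U,n\rangle^{-2}=V^2$. Hence, under $\mathbb P^\zeta_{U_0}$,
$$V_s=V_0e^{\sigma W_s+\sigma^2s},\qquad dX_s=\sigma V_s\,dW'_s, \tag{4}$$
where $W$ and $W'$ are independent Brownian motions of dimensions 1 and 2.

The process $X$ is a planar Brownian motion run with the clock $\sigma^2\int_0^s V^2$. By the law of the iterated logarithm, almost surely
$$V_s=e^{\sigma^2s+o(s)},\qquad |X_s|/V_s\le e^{o(s)}. \tag{5}$$

Define a process with values in $n^\perp$ by
$$Q_s=\int_0^s\Big(U-\frac{\bar n}{2V}\Big)=I_sn+(0,J_s),\qquad I_s=\int_0^s\lambda,\quad J_s=\int_0^s\frac XV .$$
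For $x\in n^\perp$, the pair $(x+Q_s,U_s)$ is a Markov process on $n^\perp\times\mathbb H^3$.

A *tail function* on a space of continuous paths is a bounded Borel function $Z$ that takes equal values on paths which eventually coincide. These are exactly the bounded tail-measurable functions. For an integer $k\ge0$, put
$$Z_k(\mathbf x)=Z\big(s\mapsto\mathbf x((s-k)^+)\big).$$
This is again a tail function, and $Z_k=Z_{k+T}\circ\mathsf T_T$, where $\mathsf T_T$ is the shift by time $T$.

**Lemma 3.** *Fix $\zeta$, and let $Z$ be a tail function on paths in $n^\perp\times\mathbb H^3$. There is a constant, independent of $(x,U_0)$, to which $Z(x+Q,U)$ is $\mathbb P^\zeta_{U_0}$-almost surely equal.*

*Proof.* Put $\phi_k(x,U_0)=\mathbb E^\zeta_{U_0}Z_k(x+Q,U)$. By the Markov property, for integers $k,T\ge0$,
$$\phi_k(x,U_0)=\mathbb E^\zeta_{U_0}\,\phi_{k+T}(x+Q_T,U_T). \tag{6}$$
By martingale convergence, $\phi_T(x+Q_T,U_T)\to Z(x+Q,U)$ almost surely. So it suffices to show that all the $\phi_k$ equal one constant.

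Condition on the whole path $V$. Then $X$ is a Gaussian process. Let $q$ be a Lipschitz function on $[0,T]$, depending measurably on $V$, with
$$q(0)=q(T)=0,\qquad \int_0^T\frac{\dot q^2}{\sigma^2V^2}=1. \tag{7}$$
Put $\mathcal N=\int_0^T\frac{\dot q}{\sigma V}\,dW'$ and $\hat X=X-q\mathcal N$.

Given $V$, the covariance of $X_s$ with $\mathcal N$ is $q(s)$ times the identity. Thus $\mathcal N$ is a standard planar Gaussian vector independent of $(V,\hat X)$. The endpoint $U_T$ is a function of $(V,\hat X)$, and
$$J_T=\hat J+\mathcal N\int_0^T\frac qV,\qquad I_T=\hat I+A|\mathcal N+b_0|^2,\qquad A=\int_0^T\frac{q^2}{2V}, \tag{8}$$
where $\hat J$, $\hat I$ and $b_0$ are functions of $(V,\hat X)$.

*Step 1: invariance in the direction $n$.* Take for $q$ a positive tent function on $[T-1,T-\frac12]$ plus a negative tent function on $[T-\frac12,T]$. Fix the two heights by (7) and by $\int q/V=0$. By scaling in (4), $A/V_{T-1}$ is positive and its law does not depend on $T$. Hence $A\to\infty$ in probability as $T\to\infty$.

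For fixed $b_0$, the density of $|\mathcal N+b_0|^2$ is
$$y\mapsto\frac1{4\pi}\int_0^{2\pi}\mathbf 1_{y>0}\exp\big(-\tfrac12|\sqrt y\,e^{i\vartheta}-b_0|^2\big)\,d\vartheta .$$
For each $\vartheta$, the integrand is a unimodal function of $y\in\mathbb R$ bounded by 1. So the density has total variation at most 1. Translating it by $\varepsilon$ therefore changes it by at most $|\varepsilon|$ in $L^1$.

Given $(V,\hat X)$, the pair $(J_T,U_T)$ is fixed. Thus (6) and (8) give
$$|\phi_k(x+\varepsilon n,U_0)-\phi_k(x,U_0)|\le\|Z\|_\infty\,\mathbb E\min(2,|\varepsilon|/A)\longrightarrow0 .$$
So every $\phi_k$ is invariant, at every point, under translation of $x$ by $\mathbb Rn$.

*Step 2: the other directions.* Let $q_i$ be the positive tent function on $[i-1,i]$ normalised by (7). Take $q=T^{-1/2}\sum_{i=1}^Tq_i$. The variables $\int q_i/V$ are positive, independent and identically distributed. Hence $A':=\int q/V\to\infty$ almost surely.

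By Step 1, the integrand in (6) does not depend on $I_T$. Given $(V,\hat X)$, the vector $J_T$ is Gaussian with covariance $A'^2$ times the identity. For $x'\in\zeta^\perp$, we obtain
$$|\phi_k(x+(0,x'),U_0)-\phi_k(x,U_0)|\le\|Z\|_\infty\,\mathbb E\min(2,|x'|/A')\longrightarrow0 .$$
Thus $\phi_k$ does not depend on $x$.

*Step 3: the variable $U_0$.* Any two solutions of (4) can be coupled so that they eventually coincide. First reflect $W$ until the two values of $V$ meet. From then on, use the same $W$ and mirror-couple $W'$. The distance between the two copies of $X$ is then a real Brownian motion run with the divergent clock $4\sigma^2\int V^2$, so it reaches 0.

By (6), each $\phi_k$ is therefore constant, and the constant does not depend on $k$. ∎

## 3. Developments in a Lie group

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$ and right Haar measure $dg$. Let $\iota:\mathbb R^{1,3}\to\mathfrak g$ be linear. The *development* of a continuous path $U$ is the solution of
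$$\dot f_s=f_s\,\iota(U_s),\qquad f_0=1 .$$
We make the following assumption.

**(E)** There are an abelian subalgebra $\mathfrak a$ with $\operatorname{Ad}(\exp\mathfrak a)$ bounded, an open cone $\mathcal O$ containing all nonzero future causal vectors, and smooth maps $j:\mathcal O\to G$ and $\nu:\mathcal O\to\mathfrak a$, positively homogeneous of degrees 0 and 1, such that
$$\iota(U)=\operatorname{Ad}(j(U))\,\nu(U).$$

For $n=(1,\zeta)$, let $D$ be the differential of $\nu$ at $n$. Put $N_\zeta=\exp D(n^\perp)$. By Euler's identity, $Dn=\nu(n)$.

We say that a path *converges fast* if, in a chart around its limit, the error is $O(e^{-\kappa s})$ for every $\kappa<\sigma^2$.

**Theorem 4.** *Assume (E).*

**(i)** *For all $\zeta$ and $U_0$, the process*
$$m_s=f_s\,j(U_s)\exp(-DQ_s)$$
*converges fast to some $m_\infty\in G$, almost surely under $\mathbb P^\zeta_{U_0}$. Also, $j(U_s)$ converges fast to $j(n)$.*

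**(ii)** *Let $Z$ be a tail function on paths in $G\times\mathbb H^3$. The Borel function*
$$\Psi(\zeta,g)=\mathbb E^\zeta_{U_0}\,Z(gm_\infty^{-1}f,U) \tag{9}$$
*does not depend on $U_0$, and it is invariant under right multiplication of $g$ by $N_\zeta$. For every $U_0$ and Haar-almost every $g$,*
$$Z(gf,U)=\Psi(\zeta,gm_\infty)\qquad\mathbb P_{U_0}\text{-almost surely}. \tag{10}$$

*Proof of (i).* Put $y=(X,V)/(|X|^2+V^2)\in\mathbb R^3$, so that $|y|\le1/V$. The first and second derivatives of this inversion are $O(V^{-2})$ and $O(V^{-3})$. By (4) and Itô's formula, the drift and diffusion coefficients of $y_s$ are $O(1/V_s)$.

Write $y=(y',y^3)$ with $y'\in\zeta^\perp$. By (3),
$$U/\lambda=n+(0,2y')+|y|^2\bar n .$$
The right side is a nonzero future causal vector for every $y\in\mathbb R^3$. Hence $j(U)=\tilde\jmath(y)$ for a smooth map $\tilde\jmath:\mathbb R^3\to G$. In particular, $j(U_s)\to j(n)$ fast.

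Put $\Phi_s=\int_0^s\nu(U)$ and $k_s=f_s\,j(U_s)\exp(-\Phi_s)$. We have $\operatorname{Ad}(j^{-1})\iota=\nu$, and $\mathfrak a$ is abelian. So the contributions of $f$ and $\Phi$ to the Stratonovich differential of $k$ cancel, leaving
$$dk_s=k_s\circ dL_s,\qquad dL_s=\operatorname{Ad}(\exp\Phi_s)\sum_{i=1}^3(\tilde\jmath^{-1}\partial_i\tilde\jmath)(y_s)\circ dy^i_s .$$
The factor $\operatorname{Ad}(\exp\Phi_s)$ is bounded. It has locally finite variation, so it creates no Itô correction. Therefore the Itô drift and diffusion coefficients of $L$ are almost surely $O(1/V_s)$.

By (5), the drift of $L$ has finite total variation and its martingale part has finite total bracket. After a deterministic time change of $[0,\infty]$ onto $[0,1]$, the process $L$ is thus a continuous semimartingale on the closed interval. For any continuous $\mathfrak g$-valued semimartingale $L$, the equation $dk=k\circ dL$ has a unique solution, which does not explode [HL]. Hence $k_s$ converges in $G$.

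For the rate, let $\varphi$ be smooth and compactly supported on $G$. Then $\varphi(k_s)$ has Itô coefficients $O(1/V_s)$, so its drift part converges fast. Let $\mathcal M$ be its martingale part, and let $0<\kappa<\sigma^2$. The integral $\int e^{\kappa s}d\mathcal M_s$ has finite total bracket, so it converges. Integration by parts gives $\mathcal M_\infty-\mathcal M_s=O(e^{-\kappa s})$. Countably many such $\varphi$ provide charts around all points of $G$, so $k_s$ converges fast.

Finally, $|U_s-\lambda_sn|\le e^{o(s)}$ and $\lambda_s\ge V_s/2$, by (3) and (5). Homogeneity and Taylor's formula give
$$\nu(U_s)=DU_s+O\big(|U_s-\lambda_sn|^2/\lambda_s\big)=D\dot Q_s+O\big(e^{-\sigma^2s+o(s)}\big).$$
Thus $\Phi_s-DQ_s$ converges fast. So does $m_s=k_s\exp(\Phi_s-DQ_s)$.

*Proof of (ii).* Fix $\zeta$ and $g$. For a continuous path $(x_s,U_s)$ in $n^\perp\times\mathbb H^3$, set
$$\hat f_s=\lim_{T\to\infty}\exp(Dx_T)\,j(U_T)^{-1}f_T^{-1}f_s .$$
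This limit exists either for all $s$ or for none. Put $\hat Z=Z(g\hat f,U)$ when it exists, and $\hat Z=0$ otherwise.

The element $f_T^{-1}f_s$ depends only on the restriction of $U$ to $[s,T]$. So if two paths $(x_s,U_s)$ coincide after some time, the limit exists for both or for neither, and the paths $\hat f$ coincide after that time. Hence $\hat Z$ is a tail function.

For the path $x_s=x+Q_s$, part (i) gives $\hat f_s=\exp(Dx)\,m_\infty^{-1}f_s$. By Lemma 3,
$$Z\big(g\exp(Dx)\,m_\infty^{-1}f,\,U\big)$$
is $\mathbb P^\zeta_{U_0}$-almost surely equal to a constant that depends on neither $x$ nor $U_0$. This proves the two stated properties of $\Psi$. It also shows that, for all $\zeta$ and $g$,
$$Z(gm_\infty^{-1}f,U)=\Psi(\zeta,g)\qquad\mathbb P^\zeta_{U_0}\text{-almost surely}.$$

By Fubini's theorem, for $\mathbb P_{U_0}$-almost every path this equality holds for almost every $g$. For such a path, replace $g$ by $gm_\infty$; this substitution preserves $dg$. A second use of Fubini's theorem gives (10). ∎

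As an example, take $G=\mathbb R^{1,3}$, $\iota=\nu=\mathrm{id}$ and $j=1$. The cosets of $N_\zeta=n^\perp$ are the null hyperplanes, in agreement with Bailleul's theorem.

## 4. The Gödel diffusion as a development

### 4.1 The lift

Along a geodesic of (1), the quantities $a$, $c$ and $(\mu a+\operatorname{Im}p)/v$ are conserved. Up to constants, they are the momenta conjugate to $t$, $z$ and $u$. Hence $|p|$ is conserved too. Since $\dot v=v\operatorname{Re}p$, the geodesic field is
$$\dot t=\frac a\mu+\operatorname{Im}p,\quad \dot w=ivp,\quad\dot z=c,\quad\dot a=\dot c=0,\quad\dot p=i(\mu a+\operatorname{Im}p)\,p. \tag{11}$$
The last equation follows first where $\operatorname{Re}p\neq0$, and then everywhere by continuity.

An element of the universal cover $\widetilde{\mathrm{SL}}_2(\mathbb R)$ is a Möbius map $\gamma$ of $\mathbb H^2$ together with a continuous branch of $\arg\gamma'$. The numbers $w=\gamma(i)$ and $\theta=\arg\gamma'(i)\in\mathbb R$ are global coordinates, and $|\gamma'(i)|=v$. We use the basis
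$$K=\tfrac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E_1=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E_2=-\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Its brackets are $[K,E_1]=E_2$, $[E_2,K]=E_1$ and $[E_2,E_1]=K$. Right multiplication by $\exp(\vartheta K)$ fixes $w$ and adds $\vartheta$ to $\theta$.

Let $G=\widetilde{\mathrm{SL}}_2(\mathbb R)\times\mathbb R^2$, with coordinates $(w,\theta,\tau,z)$. Taking conjugate differentials in $\log\operatorname{Im}\gamma=\log v+\log|\gamma'|$ gives
$$\gamma^*(du/v)=du/v-d\arg\gamma' .$$
It follows that the form $d\theta+du/v$ is left-invariant. It also follows that the action
$$(\gamma,\tau,z_0)\cdot(t,w,z)=\big(t+\arg\gamma'(w)+\tau,\ \gamma(w),\ z+z_0\big)$$
of $G$ on $M$ preserves both (1) and the Riemannian metric. With $o=(0,i,0)$, we have $g\cdot o=(\theta+\tau,w,z)$.

For $U\in\mathbb R^{1,3}$, let $\pi(g,U)$ be the tangent vector at $g\cdot o$ with components
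$$(a,p,c)=\big(U^0,\ e^{i\theta}(U^1+iU^2),\ U^3\big).$$
Then $\pi:G\times\mathbb H^3\to\mathcal E$ is a surjective submersion. Let $R_\vartheta$ be the rotation that multiplies $U^1+iU^2$ by $e^{i\vartheta}$, and let $h_\vartheta=(\exp\vartheta K,-\vartheta,0)$. Then
$$\pi(gh_\vartheta^{-1},R_\vartheta U)=\pi(g,U). \tag{12}$$

Define
$$\iota(U)=\big(\mu U^0K+U^1E_1+U^2E_2,\ \ -(\mu-\mu^{-1})U^0,\ \ U^3\big).$$

**Lemma 5.** *For fixed $U\in\mathbb R^{1,3}$, the curve $\pi(g\exp(s\iota(U)),U)$ is an orbit of the geodesic flow. If $U_s$ is Brownian motion on $\mathbb H^3$, then $\pi(gf_s,U_s)$ is the relativistic diffusion started at $\pi(g,U_0)$. In particular, the diffusion does not explode.*

*Proof.* At the identity, $dw$ takes the values $0,i,-1$ on $K,E_1,E_2$, and $d\theta+du/v$ takes the values $1,0,0$. So the equation $\dot g=g\,\iota(U)$ reads
$$\dot w=ivp,\qquad\dot\theta=\mu a+\operatorname{Im}p,\qquad\dot\tau=-(\mu-\mu^{-1})a,\qquad\dot z=c. \tag{13}$$
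For constant $U$, this gives (11), because $t=\theta+\tau$ and $\dot p=i\dot\theta p$.

For fixed $g$, the map $\pi(g,\cdot)$ is an isometry of $\mathbb H^3$ onto a fibre of $\mathcal E$. Hence the generator of $(gf_s,U_s)$ sends $\varphi\circ\pi$ to $(\mathcal L\varphi)\circ\pi$. The projected process therefore solves the martingale problem for $\mathcal L$, which is well posed. ∎

### 4.2 Regularity and irreducibility

For $\mu=\sqrt2$, irreducibility is due to Franchi [F].

**Lemma 6.** *For $s>0$, each measure $P_s(\mathbf e,\cdot)$ is absolutely continuous, and $P_s$ maps bounded Borel functions to continuous functions. For every $\mathbf e$ and every nonempty open set $O\subset\mathcal E$, there is $s>0$ with $P_s(\mathbf e,O)>0$.*

*Proof.* Take an orthonormal frame $\mathcal V_1,\mathcal V_2,\mathcal V_3$ of the fibres. Then $\Delta$ equals $\sum\mathcal V_i^2$ plus a vertical vector field.

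The brackets $[\mathcal V_i,\mathcal L_0]$ project to the vectors $\mathcal V_i\dot\xi\in T_\xi M$, which span $\dot\xi^\perp$. The bracket $[\mathcal V_1,[\mathcal V_1,\mathcal L_0]]$ projects to $\mathcal V_1^2\dot\xi$, whose scalar product with $\dot\xi$ is 1. So the parabolic Hörmander condition holds.

Under this condition, the transition function has a density that is jointly smooth in time, starting point and end point [IK]. With Scheffé's lemma, this proves the first sentence.

Now fix $\mathbf e'\in O$. Let $\Delta t$ be the $t$-coordinate of $\mathbf e'$ minus that of $\mathbf e$. Choose a smooth curve $(w,z)$ in $\mathbb H^2\times\mathbb R$ whose end points and end velocities are the projections of $\mathbf e$ and $\mathbf e'$.

A positively oriented hyperbolic circle of radius $R$ has length $2\pi\sinh R$, and $\oint du/v=2\pi(\cosh R-1)$ by Stokes' formula. Since $\mu>1$, we can insert many turns around a large circle so as to ensure
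$$\mu\Big(\Delta t+\int\frac{du}v\Big)>\text{length of the curve}.$$
Choose a smooth function $a$ that strictly exceeds the speed of the curve, has the end values prescribed by $\mathbf e$ and $\mathbf e'$, and has integral equal to the left side. Solving $\dot t=a/\mu-\dot u/v$ gives a future timelike curve with end velocities $\mathbf e$ and $\mathbf e'$. Parametrise it by proper time on $[0,s]$.

By (13), its velocity is $\pi(gf,U)$ for the continuous path $U=(a,e^{-i\theta}p,c)$, where $\dot\theta=\mu a+\operatorname{Im}p$. Brownian motion stays uniformly close to this path with positive probability, and $f$ depends continuously on $U$. Hence $P_s(\mathbf e,O)>0$. ∎

### 4.3 Condition (E) and the boundary map

Let $\mathfrak a=\mathbb RK\oplus\mathbb R^2$, with coordinates $(\theta,\tau,z)$. The group $\operatorname{Ad}(\exp\mathfrak a)$ rotates the $(E_1,E_2)$-plane and fixes $\mathfrak a$, so it is bounded.

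Write $U^1+iU^2=re^{i\alpha}$, and let $\mathcal O=\{\mu U^0>r\}$. Since $\mu>1$, this cone contains all nonzero future causal vectors. On $\mathcal O$, put $\Omega=\sqrt{\mu^2(U^0)^2-r^2}$, define $\rho$ by $\tanh\rho=r/(\mu U^0)$, and set
$$j(U)=\exp\Big(\frac\rho r\,(U^1E_2-U^2E_1)\Big),\qquad \nu(U)=\big(\Omega K,\ -(\mu-\mu^{-1})U^0,\ U^3\big).$$
These maps are smooth, including at $r=0$, and have the required homogeneity. Moreover,
$$\iota(R_\vartheta U)=\operatorname{Ad}(h_\vartheta)\iota(U),\qquad j(R_\vartheta U)=h_\vartheta\, j(U)\,h_\vartheta^{-1},\qquad\nu(R_\vartheta U)=\nu(U). \tag{14}$$
The identity $\operatorname{Ad}(\exp\rho E_2)K=\cosh\rho\,K+\sinh\rho\,E_1$ gives $\iota=\operatorname{Ad}(j)\nu$ when $\alpha=0$. By (14), it holds on all of $\mathcal O$. So (E) is satisfied.

From now on, let $\zeta=(\sqrt{1-\ell^2}\,e^{i\alpha},\ell)$ with $|\ell|<1$. Then $\Omega(n)=\Lambda$. A vector $x\in n^\perp$ satisfies $\zeta^1x^1+\zeta^2x^2=x^0-\ell x^3$, and therefore
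$$Dx=\Big(\frac{(\mu^2-1)x^0+\ell x^3}{\Lambda},\ \ -(\mu-\mu^{-1})x^0,\ \ x^3\Big).$$
Since $|\ell|<1$, the pair $(x^0,x^3)$ ranges over all of $\mathbb R^2$. Consequently
$$D(n^\perp)=\{\chi=0\}\subset\mathfrak a,\qquad\text{where }\ \chi=\Lambda\theta+\mu\tau-\ell z. \tag{15}$$
For $g=(w,\theta,\tau,z)$, the pair $(w,\chi)$ is thus a complete invariant of the coset $gN_\zeta$. Define
$$\beta(\zeta,g)=\Big(\ell,\ w,\ \frac{\chi}{\mu-\Lambda}-\alpha\Big)\in\mathcal B .$$

**Lemma 7.** *The map $\beta$ is a surjective submersion with a smooth section. We have $\beta(\zeta,g)=\beta(\zeta',g')$ if and only if, for some $\vartheta\in\mathbb R$,*
$$\zeta'=R_\vartheta\zeta\qquad\text{and}\qquad g'\in gh_\vartheta^{-1}N_\zeta .$$
*If $U$ is a nonzero future causal vector and $\pi(g,U)=(t,w,z;a,p,c)$, then*
$$\beta\big(\zeta,gj(U)\big)=\Big(\ell,\ C,\ \frac{\mu t-\ell z+\Lambda\delta}{\mu-\Lambda}-\theta-\alpha\Big). \tag{16}$$

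*Proof.* The map is a submersion, as one sees by varying $\ell$, $w$ and $\alpha$. A section is given by $\alpha=-\Theta$ and $g=(w,0,0,0)$.

Replacing $(\zeta,g)$ by $(R_\vartheta\zeta,gh_\vartheta^{-1})$ adds $\vartheta$ to $\alpha$ and $(\mu-\Lambda)\vartheta$ to $\chi$. So it preserves $\beta$. Conversely, if the two values of $\beta$ agree, then $\vartheta=(\chi'-\chi)/(\mu-\Lambda)$ has the required properties.

For (16), write the first component of $g$ as $\gamma_w\exp(\theta K)$, where $\gamma_w$ is the affine map $w'\mapsto u+vw'$. By (14), the first component of $gj(U)$ is $\gamma_w\,j(a,p,c)\exp(\theta K)$.

The element $j(a,p,c)$ is the hyperbolic translation of length $\rho$ that moves $i$ in the direction $-p$. Use the disc coordinate $\eta'$ defined by $w'=i(1+\eta')/(1-\eta')$. In this coordinate, the translation is
$$\eta'\mapsto\frac{\eta'+\eta}{1+\bar\eta\eta'},\qquad \eta=\frac{ip}{\mu a+\Omega},$$
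because $\tanh(\rho/2)=|p|/(\mu a+\Omega)$. It therefore sends $i$ to
$$i\,\frac{1+\eta}{1-\eta}=\frac{i\Omega-\operatorname{Re}p}{\mu a+\operatorname{Im}p}.$$
Its derivative at $i$ is $(1-|\eta|^2)/(1-\eta)^2$. The branch of the argument that vanishes at $\eta=0$ is $-2\arg(1-\eta)=\delta$.

Hence $gj(U)$ has coordinates $(C,\ \theta+\delta,\ t-\theta,\ z)$. Substituting these into $\beta$ gives (16). ∎

## 5. Proof of Theorem 1 and Corollary 2

Realise the diffusion as $\mathbf e_s=\pi(g_s,U_s)$, where $g_s=gf_s$. Let $\theta_s$ be the $\theta$-coordinate of $g_s$.

**Proof of (a).** Almost surely, the limit direction is $\zeta=(\sqrt{1-\ell^2}\,e^{i\alpha},\ell)$ with $|\ell|<1$. Then $c_s/a_s\to\ell$. Also $p_s\ne0$ for large $s$, and $\arg p_s-\theta_s\to\alpha$ modulo $2\pi$.

Since $g_sj(U_s)\in gm_sN_\zeta$, Theorem 4(i) gives
$$\beta\big(\zeta,g_sj(U_s)\big)=\beta(\zeta,gm_s)\longrightarrow\beta(\zeta,gm_\infty).$$
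By (16), the limits in (a) exist, and
$$B=\beta(\zeta,gm_\infty). \tag{17}$$
Give $B$ a fixed value on the paths for which these limits fail to exist. Then $B$ is a shift-invariant Borel function of the path $(\mathbf e_s)$.

**Proof of (b).** For a Borel set $\mathcal A\subset\mathcal B$, the function $H(\mathbf e)=\mathbb P_{\mathbf e}(B\in\mathcal A)$ is harmonic. It is continuous by Lemma 6. By (17) and the right invariance of $dg$, for every $U_0$,
$$\int_GH(\pi(g,U_0))\,dg=\mathbb E_{U_0}\int_G\mathbf 1_{\mathcal A}(\beta(\zeta,g))\,dg .$$
The variable $\zeta$ has a positive density, and $\beta$ is a surjective submersion. So the right side vanishes if and only if $\mathcal A$ is Lebesgue-null.

If $\mathcal A$ is null, then $H\equiv0$ by continuity. If $\mathcal A$ is not null, then $\{H>0\}$ is open and nonempty. Lemma 6 then gives, for each $\mathbf e$, a time $s$ with $H(\mathbf e)=P_sH(\mathbf e)>0$. This proves (b).

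**Proof of (c).** Let $Z$ be a tail function on paths in $\mathcal E$. We show that there is a bounded Borel function $\psi$ on $\mathcal B$ such that
$$Z=\psi(B)\qquad\mathbb P_{\mathbf e}\text{-almost surely, for every }\mathbf e. \tag{18}$$

Write $Z=Z_1\circ\mathsf T_1$ as in Section 2. Apply Theorem 4(ii) to the tail function $Z_1\circ\pi$, and let $\Psi$ be the function given by (9).

The rotation $R_\vartheta$ carries $\mathbb P^\zeta_{U_0}$ to $\mathbb P^{R_\vartheta\zeta}_{R_\vartheta U_0}$. By (14), it conjugates $f_s$ and $j(U_s)$ by $h_\vartheta$, and it leaves $DQ_s$ unchanged. Since $h_\vartheta$ commutes with $\exp\mathfrak a$, the rotation also conjugates $m_\infty$ by $h_\vartheta$. As $\Psi$ does not depend on $U_0$, formulas (9) and (12) yield
$$\Psi(R_\vartheta\zeta,gh_\vartheta^{-1})=\Psi(\zeta,g)\qquad\text{for all }\zeta,g,\vartheta .$$
The function $\Psi(\zeta,\cdot)$ is also right $N_\zeta$-invariant. By Lemma 7, $\Psi=\psi\circ\beta$ on $\{|\ell|<1\}$, for a bounded Borel function $\psi$.

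Now (10) and (17) show that $\mathbb P_{\mathbf e'}(Z_1\ne\psi(B))=0$ for almost every $\mathbf e'\in\mathcal E$. For an arbitrary $\mathbf e$, the shift invariance of $B$ and the absolute continuity in Lemma 6 give
$$\mathbb P_{\mathbf e}(Z\ne\psi(B))=\int P_1(\mathbf e,d\mathbf e')\,\mathbb P_{\mathbf e'}(Z_1\neq\psi(B))=0 .$$
This is (18). Since $B$ is invariant, and invariant events are tail events, (c) follows.

**Proof of (d).** Let $\psi\in L^\infty(\mathcal B)$. By (b), the function $H=\mathbb E_{\,\cdot\,}\psi(B)$ is well defined and $\|H\|_\infty\le\|\psi\|_\infty$. It is harmonic because $B$ is invariant. By martingale convergence, $H(\mathbf e_k)\to\psi(B)$ almost surely as the integer $k$ tends to infinity. With (b), this gives $\|\psi\|_\infty\le\|H\|_\infty$.

Conversely, let $H$ be bounded and harmonic. Then $Z=\limsup_kH(\mathbf e_k)$ is a tail function, and $H(\mathbf e)=\mathbb E_{\mathbf e}Z$. By (18), $H=\mathbb E_{\,\cdot\,}\psi(B)$.

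**Proof of (e).** Normalise null geodesics by $a=1$. By Lemma 5 and (E), those with $|c|<1$ are the curves
$$\Gamma_{\zeta,g}(s)=gj(n)^{-1}\exp(s\iota(n))\cdot o=g\exp(s\nu(n))\,j(n)^{-1}\cdot o .$$
Along such a curve, $\arg p=\theta+\alpha$. By (16), the expressions in (a) therefore equal $\beta(\zeta,g\exp(s\nu(n)))$. This is $\beta(\zeta,g)$, because $\nu(n)=Dn\in D(n^\perp)$.

By (14), replacing $(\zeta,g)$ by $(R_\vartheta\zeta,gh_\vartheta^{-1})$ does not change the geodesic. By (15), $D(n^\perp)$ is spanned by $\nu(n)$ and the central element $(0,\ell,\mu)$. Right multiplication of $g$ by $\exp(\varepsilon\nu(n))$ shifts the parameter of the geodesic. Right multiplication by $\exp(\varepsilon(0,\ell,\mu))$ translates the geodesic by $(\ell\varepsilon,\mu\varepsilon)$ in $(t,z)$. Lemma 7 now gives the stated classification, and
$$\Sigma_{\beta(\zeta,g)}=gN_\zeta\, j(n)^{-1}\cdot o .$$

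Return to the diffusion, and put $d_s=\exp(DQ_s)\in N_\zeta$. Then
$$\xi_s=gm_sd_s\,j(U_s)^{-1}\cdot o,\qquad\text{while}\qquad gm_\infty d_s\,j(n)^{-1}\cdot o\in\Sigma_B .$$
Since $G$ preserves distances,
$$\operatorname{dist}(\xi_s,\Sigma_B)\le\operatorname{dist}\Big(d_s^{-1}(m_\infty^{-1}m_s)\,d_s\;j(U_s)^{-1}\cdot o,\ \ j(n)^{-1}\cdot o\Big).$$
By Theorem 4(i), $m_\infty^{-1}m_s\to1$ fast and $j(U_s)\to j(n)$ fast. Conjugation by $d_s$ preserves the first rate, because $\operatorname{Ad}(\exp\mathfrak a)$ is bounded. This proves (e), and completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** The assertion about the conditional law follows from (b). In particular, the invariant variable $\Theta$ is not almost surely equal to a function of $(\ell,\varrho,Y)$. This disproves the conjecture for both σ-fields.

The isometry $t\mapsto t+t_0$ fixes $(\ell,C_\infty)$. By (2), it adds $\mu t_0/(\mu-\Lambda)$ to $\Theta$. By the uniqueness in (d), the function $\mathbb E_{\,\cdot\,}\psi(B)$ is independent of $t$ if and only if $\psi$ is invariant almost everywhere under each of these maps. By Fubini's theorem, this holds if and only if $\psi$ is almost everywhere equal to a function of $(\ell,C_\infty)$. ∎
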